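\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{named}{}{}{\itshape}{}{\scshape}{.}{ }{\thmnote{#3}}
\theoremstyle{named}
\newtheorem*{result}{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}

\title{Beyond the Plane, the Paraboloid Explains Every Tame Functional\\
Minimized by the Delaunay Triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a converse to the lifting argument for Delaunay triangulations. In three and higher dimensions, every continuous, translation invariant functional that obeys a volume-like bound and is minimized by Delaunay triangulations is the integral of a function of the height of the lifted triangulation above the paraboloid, up to a term that depends only on the convex hull. The homogeneous ones are exactly the $L^p$ interpolation errors, and the Rajan functional is the only one of its degree. The statement is false in the plane, and it is false without the bound.
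\end{abstract}

\section{Introduction}

A \emph{triangulation} of a finite set $S\subseteq\R^n$ is a simplicial complex with vertex set $S$ that fills $\conv S$. It is the \emph{Delaunay triangulation} if no circumsphere of an $n$-simplex encloses a point of $S$. To compare triangulations, one chooses a \emph{functional}, that is, a real function on $n$-simplices, and adds its values. In the plane, the Delaunay triangulation wins a remarkable number of such comparisons. Besides maximizing the smallest angle \cite{Sib78}, it optimizes the Dirichlet energy \cite{Rip90}, the sum of inradii \cite{Lam94}, and the sum of circumradii \cite{Mus97}. Edelsbrunner, Glazyrin, Musin and Nikitenko \cite{EGMN17} start from the question of why this triangulation is better than others. They add the Voronoi functional to the list, as well as the area times the first or second power of the circumradius, and they give a numerical example in which their theorem fails in $\R^3$.

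Such failures are the rule; see \cite{Mus97} for others and \cite{WiWi24} for a recent account. The notable survivors are the Rajan functional, which is the volume times the sum of squared edge lengths \cite{Raj94}, and more generally the $L^p$ errors of interpolating $\|x\|^2$, studied by Chen and Xu \cite{ChXu04}. They survive for one reason: after lifting the points to the paraboloid, the Delaunay triangulation lies below every other. Dolbilin, Edelsbrunner, Glazyrin and Musin \cite{DEGM14} introduced the class of functionals that prefer the Delaunay triangulation of every $n+2$ points in convex position. To our knowledge, membership in this class has so far been decided only for individual functionals.

We show that for $n\geq 3$, the lifting accounts for every \emph{tame} member of the class. Tame functionals include all continuous, translation invariant ones whose ratio to the volume is bounded whenever the circumradius is bounded. Our main result says that a tame functional minimized by Delaunay triangulations has the form
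\[
  \Delta\ \mapsto\ \int_\Delta \varphi\bigl(R_\Delta^2-\|x-c_\Delta\|^2\bigr)\,dx ,
\]
in which $c_\Delta$ and $R_\Delta$ are the circumcenter and circumradius, up to a functional that cannot tell triangulations apart. We assume neither differentiability nor invariance under rotations. For homogeneous functionals, we get a complete classification in the manner of Hadwiger's theorem on valuations \cite{Had57}: there is one functional for each degree above $n$. See the Rigidity and the Classification Theorems in Section \ref{sec3}.

\paragraph{Outline.}
Section \ref{sec2} introduces lifting functionals, tameness, and flips. Section \ref{sec3} builds a measure from a functional and uses it to prove the two theorems. Section \ref{sec4} applies them to the functionals of \cite{EGMN17} and shows where they stop being true. Section \ref{sec5} lists open questions.

\section{Functionals}
\label{sec2}

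Throughout, $n\geq 2$. Points are in \emph{general position} if no $n+1$ lie on a hyperplane and no $n+2$ lie on a sphere. We write $F(\K)$ for the sum of a functional $F$ over the $n$-simplices of a triangulation $\K$, and $\D$ for the Delaunay triangulation.

\paragraph{Lifting.}
Set $W_\Delta(x)=R_\Delta^2-\|x-c_\Delta\|^2$. If we lift each vertex $v$ to $(v,\|v\|^2)$, then $W_\Delta$ is the height of the lifted simplex above the paraboloid. On a chord of length $\ell$ of the circumsphere, its value at distance $s$ from an endpoint is $s(\ell-s)$. For a locally integrable $\varphi\colon[0,\infty)\to\R$, the \emph{lifting functional} is
\[
  L_\varphi(\Delta)=\int_\Delta\varphi(W_\Delta(x))\,dx .
\]
The integral converges, even over the entire circumball. We write $L_p$ if $\varphi(w)=w^p$ with $p>0$. Thus $L_1$ is a constant times the Rajan functional. Piecing the $W_\Delta$ together gives a function $W_\K$ on $\conv S$. Since $\D$ lifts to the lower convex hull, $W_\D\leq W_\K$. Hence $\D$ minimizes $L_\varphi$ whenever $\varphi$ is non-decreasing, and in general position it is the only minimizer of $L_p$.

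We call a functional \emph{trivial} if its sum over a triangulation of points in general position depends only on their convex hull. The volume is an example, and so is the integral over $\Delta$ of a partial derivative of $W_\Delta^2$, by the divergence theorem. Optimality can determine a functional only up to trivial ones.

\paragraph{Tameness.}
A functional $F$ is \emph{tame} if
\begin{enumerate}
\item[(T1)] it is continuous on non-degenerate simplices and invariant under translations;
\item[(T2)] for every $r$ there is a $C(r)$ such that $|F(\Delta)|\leq C(r)(\diam\Delta)^n$ whenever $R_\Delta\leq r$;
\item[(T3)] $F(\Delta)\to0$ if $\vol\Delta\to0$ while $R_\Delta$ stays bounded.
\end{enumerate}
Both (T2) and (T3) follow from $|F(\Delta)|\leq C(r)\vol\Delta$. There is no restriction on the growth of $C(r)$.

\paragraph{Flips.}
Let $v_0,\dots,v_{n+1}$ be in general position, and let $\Delta_j$ be spanned by all points except $v_j$. There are unique non-zero numbers $a_j$ with
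\begin{equation}\label{dep}
  \sum a_j=0,\qquad \sum a_jv_j=0,\qquad \sum a_j\|v_j\|^2=1 .
\end{equation}
They satisfy $a_jW_{\Delta_j}(v_j)=-1$, so $\Delta_j$ belongs to $\D$ iff $a_j>0$. If at least two $a_j$ are negative, then the points are in convex position, and the $\Delta_j$ with $a_j<0$ form their other triangulation. Otherwise, one point lies inside the simplex spanned by the rest. The \emph{gain} of the points is
\[
  -\sum\nolimits_j\sgn(a_j)\,F(\Delta_j).
\]
We say $F$ passes the \emph{flip test} if the gain is non-negative in the first case, and the \emph{insertion test} if it is non-negative in the second. A functional minimized by Delaunay triangulations passes the flip test. It need not pass the insertion test, which compares triangulations of different sets.

\paragraph{Chains.}
A \emph{$k$-chain} $c$ is an integer combination of ordered $(k+1)$-tuples of points, and $\|c\|$ is the sum of the absolute values of its coefficients. We write $\partial c$ for its boundary and $o*c$ for its cone with apex $o$, so $\partial(o*c)=c-o*\partial c$ for $k\geq1$. A chain is \emph{degenerate} if all its tuples are affinely dependent.

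The \emph{index} of a $k$-chain in an oriented $k$-flat is the corresponding combination of indicator functions of simplices, each signed by its orientation. It is defined almost everywhere. Its jump across a $(k-1)$-flat is, up to sign, the index of the part of $\partial c$ that spans this flat. In particular, it is locally constant away from $\partial c$. We need the following quantitative form of a standard fact about scissors congruence \cite{Dup01}.

\begin{result}[Filling Lemma]
If a $k$-chain $c$ in a $k$-flat has zero index, then there is a chain $b$ on the vertices of $c$ such that $c-\partial b$ is degenerate and $\|b\|\leq C_k\|c\|$.
\end{result}
\begin{proof}
For $k=0$, we have $c=0$. For $k\geq1$, group the non-degenerate tuples of $\partial c$ by the flats they span. Each group has zero index, so by induction it is $\partial b_j$ plus a degenerate chain. Let $o$ be a vertex of $c$ and $b=o*(c-\sum b_j)$. Then
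\[
  c-\partial b=\sum b_j+o*\Bigl(\partial c-\sum\partial b_j\Bigr).
\]
This is degenerate because each $b_j$ is a $k$-chain in a $(k-1)$-flat. We may take $C_k=1+(k+1)C_{k-1}$.
\end{proof}

We extend a functional linearly to $n$-chains, signing each tuple by its orientation and giving degenerate tuples the value zero. The gain of a tuple $T$ of $n+2$ points is then $\pm F(\partial T)$.

\begin{result}[Tie Lemma]
If $F$ is tame and passes the flip test, then $F(\partial T)=0$ for every tuple $T$ of $n+2$ points on a sphere.
\end{result}
\begin{proof}
Suppose no $n+1$ of the points lie on a hyperplane. Moving one point slightly inward or outward makes either of the two triangulations Delaunay, so their values agree by continuity. Every other tuple is a limit of such tuples on the same sphere, and we pass to the limit with (T1) and (T3).
\end{proof}

This is our only use of (T3). The condition can thus be dropped if all Delaunay triangulations of a cospherical set are required to be optimal.

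\section{Rigidity}
\label{sec3}

In this section, $F$ is tame and passes the flip test. If $n=2$, we assume that it also passes the insertion test. We first recover $F$ from its values on long and thin simplices. We then show that these values come from a measure, and that the measure is invariant under rotations.

\paragraph{Needles.}
Let $\iota(p)=p/\|p\|^2$ be the inversion, and recall that $\|\iota p-\iota q\|=\|p-q\|/(\|p\|\|q\|)$. Write $\rho(X)$ for the distance of a set $X$ from the origin. A hyperplane $H$ with $\rho(H)>0$ inverts to a sphere of radius $r=1/(2\rho(H))$ through the origin. For an $(n-1)$-simplex $t\subseteq H$ with vertices $p_1,\dots,p_n$, we set
\[
  N(t)=F(\conv\{0,\iota p_1,\dots,\iota p_n\}).
\]
If $t$ is small, then the simplex on the right is a needle. Polyhedra are convex and may be unbounded. A function $E$ on polyhedra is \emph{additive} if every integer relation $\sum m_j1_{P_j}=0$ that holds almost everywhere implies $\sum m_jE(P_j)=0$. The function $N$ is nearly additive, and we correct it by sewing. This technique comes from rough path theory \cite{Gub04}; see \cite{ChSi24,StTr20} for simplicial versions.

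\begin{result}[Sewing Lemma]
There is an additive function $E$ on the polyhedra in $H$ such that
\begin{align}
  |E(t)-N(t)|&\leq C\,\bigl(\diam t/\rho(t)^2\bigr)^n, \label{near}\\
  |E(P)|&\leq C\,\rho(P)^{-n} \label{far}
\end{align}
for all simplices $t$ and polyhedra $P$. The constants depend only on $n$, $C(r)$, and the number of facets of $P$. Furthermore, $E(t)$ is continuous in the vertices of $t$, also when $H$ varies.
\end{result}
\begin{proof}
Suppose $\sum m_j1_{t_j}=0$, with all $t_j$ in a set $X\subseteq H$. Orient the $t_j$ alike, and let $b$ fill the chain $\sum m_jt_j$. For every tuple $T$ of $b$, the Tie Lemma gives $F(0*\partial\,\iota T)=F(\iota T)$. Degenerate tuples in $H$ give degenerate needles. So (T2) implies
\begin{equation}\label{almost}
  \Bigl|\sum m_jN(t_j)\Bigr|\leq C\sum|m_j|\cdot\bigl(\diam X/\rho(X)^2\bigr)^n .
\end{equation}
Cut a bounded $P$ with a dyadic grid of mesh $\eps$ in $H$, triangulate each piece without new vertices, and let $N_\eps(P)$ be the sum of $N$ over the resulting simplices. There are $O(\eps^{1-n})$ pieces, each with a bounded number of simplices. Using \eqref{almost} in every cube, we get $N_{\eps/2}(P)-N_\eps(P)=O(\eps)$. Hence there is a limit, $E(P)$. It is additive, again by \eqref{almost} in every cube. Summing the errors from $\eps\approx\diam t$ downward gives \eqref{near}.

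Next, cut any $P$ along the shells $2^j\leq\|p\|_\infty\leq2^{j+1}$. The part in one shell is a union of boundedly many simplices, each with $|E|\leq C2^{-jn}$ by (T2) and \eqref{near}. The sum over the shells defines $E$ for unbounded polyhedra and proves \eqref{far}.

Finally, the edgewise subdivision \cite{EdGr00} cuts $t$ into $k^{n-1}$ simplices of diameter $O(1/k)$. By \eqref{near}, the sum of $N$ over these converges to $E(t)$, locally uniformly in $t$. This implies continuity.
\end{proof}

\paragraph{Cones.}
Let $\Delta$ have vertices $v_0,\dots,v_n$, barycentric coordinates $\lambda_j$, circumball $B$, and circumsphere $\Sigma$. Define
\begin{align*}
  Z_i&=\{\lambda_j\leq0\text{ for }j<i,\ \ \lambda_j\geq0\text{ for }j>i\},\\
  Q_i&=\{\lambda_j\leq0\text{ for }j<i,\ \ \lambda_j\geq0\text{ for }j\geq i\}.
\end{align*}
Then $Z_i=Q_i\cup Q_{i+1}$ is a cone with apex $v_i$. Since $Q_0=\Delta$ and $Q_{n+1}=\emptyset$, we have
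\begin{equation}\label{LV}
  1_\Delta=\sum\nolimits_{i=0}^n(-1)^i1_{Z_i}
\end{equation}
almost everywhere. This is the decomposition of Lawrence and Varchenko \cite{Law91,Var87}. We show that $F$ respects it. Let $H_i$ be the hyperplane obtained by inverting $\Sigma-v_i$.

\begin{result}[Cone Lemma]
With $P_i=(Z_i-v_i)\cap H_i$, we have $F(\Delta)=\sum_{i=0}^n(-1)^iE(P_i)$.
\end{result}
\begin{proof}
We begin by approximating the patches $Q_i\cap\Sigma$ with chains. For $1\leq i\leq n$, consider the $(n-1)$-dimensional face
\[
  X_i=\conv\{v_i,\dots,v_n\}\times\conv\{v_0,\dots,v_{i-1}\}
\]
of $\Delta\times\Delta$. Consecutive faces $X_i$ and $X_{i+1}$ share the facet that omits $v_i$, and we orient them so that it cancels. Map $(x,y)\in X_i$ to the point where the ray from $y$ through $x$ leaves $B$. This map is smooth, because the ray is transversal to $\Sigma$. It sends $X_i$ into $Q_i\cap\Sigma$, and a facet that omits $v_j$ into $\{\lambda_j=0\}$. Take a fine edgewise subdivision of a triangulation of $\Delta\times\Delta$, and apply the map to the vertices. This turns $X_i$ into a chain $z_i$ of $O(\eps^{1-n})$ tuples on $\Sigma$, each of diameter at most $\eps$. Set $z_0=z_{n+1}=0$ and
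\[
  c_i=v_i*(z_i+z_{i+1}),\qquad c=\sum\nolimits_{i=0}^n(-1)^ic_i .
\]
Since $Z_n\cap B=\{v_n\}$, the chain $c_n$ is degenerate and $P_n$ is empty.

The boundary of $c_i$ is $z_i+z_{i+1}$ plus tuples in the hyperplanes $\lambda_j=0$ with $j\neq i$. The simplices of the $z_i$ miss the ball $B'=\{W_\Delta>\eps^2\}$. So the index of $c_i$ is a constant $k_i$ on $Z_i\cap B'$, and it vanishes outside $Z_i$. The cones from $v_0$ over the simplices of $z_1$ tile $Z_0$, so we may choose the orientation such that $k_0=1$. The $z_i$ cancel in $\partial c$, which therefore lies in the facet hyperplanes of $\Delta$. The only bounded chamber of these hyperplanes is $\Delta$, so $c$ has index $1_\Delta$. For small $\eps$ and $i<n$, the set $Q_i\cap B'$ has interior points, and evaluating the index there gives $k_i=k_{i-1}$. Thus $k_0=\dots=k_{n-1}=1$. By the Filling and the Tie Lemmas, $F(\Delta)=\sum(-1)^iF(c_i)$.

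It remains to prove $F(c_i)\to E(P_i)$ for $i<n$. Translate $v_i$ to the origin. The cone $Z_i$ is pointed, so there is a linear function $f$ with $\|p\|\leq f(p)\leq C\|p\|$ on $Z_i$. Let $P^\eps$ be the part of $P_i$ with $f\leq1/(2\eps)$. For each non-degenerate simplex $0*\tau$ of $c_i$, let $t\subseteq P_i$ be spanned by the inverted vertices of $\tau$. It spans the same cone as $\tau$, and $F(c_i)=\sum\pm N(t)$. We claim that, with the same signs,
\begin{equation}\label{cover}
  \sum\pm1_t=1\quad\text{almost everywhere on }P^\eps .
\end{equation}
Indeed, for $p$ in the interior of $P^\eps$, the chord of $B$ in direction $p$ has length $1/\|p\|>2\eps$. Hence $\eps p/\|p\|$ lies in $B'$, where the index is $1$. This index counts the $\tau$ that the ray meets at distance larger than $\eps$. The ray meets no $\tau$ earlier, for otherwise $\tau$ lies within $2\eps$ of the origin, and $f\geq1/(2\eps)$ on $t$. This proves \eqref{cover}.

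If $t$ misses $P^\eps$, then $0*\tau$ has diameter $O(\eps)$, and $N(t)=O(\eps^n)$. Otherwise, $\tau$ has a vertex of norm $d\geq2\eps$, which implies $\diam t\leq4\eps/d^2$ and $\rho(t)\geq2/(3Cd)$. We then apply \eqref{near} to $t$ and \eqref{far} to the part of $t$ outside $P^\eps$. In either case, $N(t)=E(t\cap P^\eps)+O(\eps^n)$. Adding and using \eqref{cover}, we get $F(c_i)=E(P^\eps)+O(\eps)$, which tends to $E(P_i)$ by \eqref{far}.
\end{proof}

Exchanging $v_0$ and $v_1$ changes only the first two terms of the formula. Comparing the two versions, we find that the wedge $Z=\{\lambda_j\geq0\text{ for }j\geq2\}$ has the same value from both ends of its edge:
\begin{equation}\label{wedge}
  E((Z-v_0)\cap H_0)=E((Z-v_1)\cap H_1).
\end{equation}

\paragraph{From flips to a measure.}
An $n$-dimensional polyhedron is \emph{admissible} if neither it nor any of its facet hyperplanes contains the origin. A facet is in \emph{front} if its hyperplane separates the polyhedron from the origin, and in the \emph{back} otherwise. We set
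\[
  M(P)=\sum_{\text{front facets}}E-\sum_{\text{back facets}}E .
\]
The function $M$ is additive, since the jumps of a relation across a hyperplane form a relation among signed facets.

Let $T$ be an admissible simplex with vertices $p_j$, and assume the origin lies outside its circumsphere. Write $0=\sum\gamma_jp_j$ with $\sum\gamma_j=1$. The facet opposite $p_j$ is in front iff $\gamma_j<0$. The points $0,\iota p_0,\dots,\iota p_n$ are in general position. In \eqref{dep}, the coefficient of $\iota p_j$ is $\gamma_j\|p_j\|^2$, and that of the origin is $\|c_T\|^2-R_T^2>0$. If $T$ has at least two front facets, the flip test therefore gives
\begin{equation}\label{front}
  \sum_{\text{front facets}}N-\sum_{\text{back facets}}N\ \geq\ F(\conv\{\iota p_0,\dots,\iota p_n\}).
\end{equation}
The insertion test gives the same inequality if $T$ has one front facet. The next lemma is the heart of the paper, and the only place where the dimension matters.

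\begin{result}[Measure Lemma]
There is a signed Radon measure $\mu$ on $\R^n\setminus\{0\}$ with $M(P)=\mu(P)$ for every admissible $P$. Its total variation on $\{\|p\|\geq\rho\}$ is $O(\rho^{-n})$ as $\rho\to\infty$.
\end{result}
\begin{proof}
Every bounded admissible polyhedron lies in an open half-space bounded by a hyperplane through the origin, say $\Omega=\{x_n>0\}$. We apply the projective involution $x\mapsto(x_1,\dots,x_{n-1},1)/x_n$ of $\Omega$. Rays from the origin become vertical, admissible means having no vertical facets, and front facets become upper facets. In these coordinates, translations preserve all three notions. By the Sewing Lemma, $M$ is continuous under affine deformations of an admissible polytope.

Call a simplex without vertical facets \emph{good} if it has at least two upper facets, and \emph{balanced} if it also has at least two lower facets. For a fixed good $T$, we have
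\begin{equation}\label{lower}
  M(z+\eps T)\geq-C\eps^n
\end{equation}
for small $\eps$, uniformly for $z$ in a compact subset of $\Omega$. Indeed, the corresponding simplex in the old coordinates and its inversion both have circumradius $O(\eps)$, and the facet hyperplanes of the former stay away from the origin. So \eqref{lower} follows from \eqref{front}, \eqref{near}, and (T2).

Fix a basis in which the coordinates of the upward vector are linearly independent over the rationals. A polytope is \emph{rational} if its vertices are rational in this basis. It then has no vertical facets. For a smooth $\chi$ with compact support in $\Omega$, set
\[
  I_\eps(P)=\int\chi(z)\,M(z+\eps P)\,dz .
\]
We say $P$ has \emph{order} $k$ if the integral of $|M(z+\eps P)|$ over every compact subset of $\Omega$ is $O(\eps^k)$. Our aim is to show that all rational polytopes have order $n$.

\smallskip\noindent\emph{Step 1: boxes and prisms.}
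Let $b_1,\dots,b_n$ be a rational basis, and write $[b_1,\dots,b_k]$ for the simplex with vertices $0$, $b_1$, $b_1+b_2$, and so on. Consider the Minkowski sums
\[
  U=[b_1]+\dots+[b_n],\qquad \Pi=[b_1,b_2]+[b_3]+\dots+[b_n].
\]
We claim that $\eps^{-n}I_\eps(U)$ converges and that $I_\eps(\Pi)=O(\eps^{n-1})$. By a partition of unity, we may assume $\chi$ has small support. We use coordinates in the basis $b_j$, centered at a nearby point such that they are positive on the support. Let $\Phi(z)$ be the value of $M$ on the box $\prod[0,z_j]$. Let $\Phi'(z)$ be its value after replacing the first two factors by the triangle $\{x_1\leq z_1,\ 0\leq x_2\leq x_1-z_1+z_2\}$. Writing $D_j$ and $D_{12}$ for the forward differences with steps $\eps b_j$ and $\eps(b_1+b_2)$, additivity gives
\begin{align*}
  M(z+\eps U)&=D_1\cdots D_n\Phi(z),\\
  M(z+\eps\Pi)&=D_3\cdots D_n(D_{12}\Phi'-D_1\Phi)(z).
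\end{align*}
Both $\Phi$ and $\Phi'$ are continuous, so moving the differences to $\chi$ proves the claim.

\smallskip\noindent\emph{Step 2: order $n-1$.}
Let $T=[b_1,\dots,b_n]$, write the upward vector as $\sum\xi_jb_j$, and set $\xi_0=\xi_{n+1}=0$. The upward derivative of the $j$-th barycentric coordinate is $\beta_j=\xi_j-\xi_{j+1}$. Upper facets thus correspond to ascents of the sequence $0,\xi_1,\dots,\xi_n,0$, and lower facets to descents. A rational simplex with $k$ upper facets is a translate of such a $T$, and listing first the vertices opposite upper facets, we get
\begin{equation}\label{peak}
  0<\xi_1<\dots<\xi_k>\dots>\xi_n>0 .
\end{equation}
Suppose $k\geq2$. The prism $\Pi$ is dissected into the simplices obtained from $T$ by permuting the $b_j$ while keeping $b_1$ before $b_2$. Each is good, because its sequence contains the subsequence $0,\xi_1,\xi_2$. So each piece satisfies \eqref{lower}, while their sum satisfies $I_\eps(\Pi)=O(\eps^{n-1})$. Taking $\chi\geq0$, we see that $T$ has order $n-1$.

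Suppose now that $T$ has only one upper or only one lower facet, and label the vertices such that it is opposite $p_0$. Choose a rational $s$ with $|\beta_1/\beta_0|<s<1$, and define $p'$ by $p_0=(1-s)p'+sp_1$. Then $T$ is the difference between the simplices with vertices $p',p_1,p_2,\dots,p_n$ and $p',p_0,p_2,\dots,p_n$. The upward derivatives of their first two barycentric coordinates are
\[
  (1-s)\beta_0,\quad \beta_1+s\beta_0\qquad\text{and}\qquad -\beta_1(1-s)/s,\quad\beta_0+\beta_1/s .
\]
All four have the sign of $\beta_0$, while $\beta_2,\dots,\beta_n$ are unchanged and have the opposite sign. For $n\geq3$, both simplices are therefore balanced. It follows that every rational polytope is a signed sum of balanced rational simplices and has order $n-1$. Since $\chi$ is Lipschitz, translating a rational $P$ by a fixed vector now changes $I_\eps(P)$ by only $O(\eps^n)$.

\smallskip\noindent\emph{Step 3: order $n$.}
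Let $n\geq3$ and let $T$ be balanced, so $2\leq k\leq n-1$ in \eqref{peak}. Let $\Lambda$ be the sum of the tetrahedron $\Theta=[b_1,b_k,b_n]$ and the remaining $n-3$ segments $[b_j]$. It is dissected into the simplices that keep $b_1,b_k,b_n$ in this order, and $T$ is one of them. Their sequences contain $0,\xi_1,\xi_k,\xi_n,0$, so all are balanced. Hence both $\Lambda$ and $-\Lambda$ are dissected into good simplices.

Set $u(\eps)=I_\eps(\Lambda)+I_\eps(-\Lambda)$. Up to translations, $2\Theta$ consists of four copies of $\Theta$ and a centrally symmetric octahedron. This octahedron, $\Theta$, and $-\Theta$ together form a parallelepiped. So $2\Theta$ and $-2\Theta$ can be rearranged into two copies each of $\Theta$, $-\Theta$, and the parallelepiped. The doubled segments contribute a factor $2^{n-3}$, and Steps 1 and 2 give
\[
  u(2\eps)=2^{n-2}u(\eps)+O(\eps^n).
\]
The ratio $u(\eps)/\eps^{n-2}$ thus changes by $O(\eps^2)$ when we halve $\eps$, and it tends to zero by Step 2. Summing the changes gives $u(\eps)=O(\eps^n)$. As before, \eqref{lower} implies that $T$ has order $n$, and so has every rational polytope. For $n=2$, the same conclusion follows directly from Step 1: the insertion test gives \eqref{lower} for all triangles, and each is half a parallelogram.

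\smallskip\noindent\emph{Step 4: the measure.}
Let $U$ be the unit cube of the fixed basis, and normalize its volume to one. The functions $\eps^{-n}M(z+\eps U)$ converge as distributions and are locally bounded in $L^1$. Their limit is therefore a signed Radon measure, $\mu$. Cut a rational simplex $T$ with the grid of mesh $\eps=1/k$. Besides full cubes, we get $O(k^{n-1})$ pieces. They are translates of polytopes $\eps P$, with $P$ from a finite list of rational polytopes that does not depend on $k$. By Step 3, their total contribution vanishes in the limit, and
\[
  \int\chi(z)\,M(z+T)\,dz=\int\chi(z)\,\mu(z+T)\,dz
\]
for every test function $\chi$ supported where $z+T\subseteq\Omega$. So $M$ and $\mu$ agree on almost every translate of $T$.

By \eqref{lower}, $\mu+C\vol$ is non-negative on any given compact set, for a suitable $C$. Any admissible simplex can be approximated from the inside and from the outside by simplices on which $M$ and $\mu$ agree. As $M$ is continuous, they agree on this simplex, and its boundary is a null set. By additivity, $M=\mu$ on all admissible polytopes in $\Omega$. We return to the old coordinates. The measures for different half-spaces agree on admissible simplices, so they fit together.

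For the tail, cover the annulus $1\leq\|p\|\leq2$ with a fixed finite set of admissible simplices. On each, \eqref{lower} bounds the negative part of $\mu$, and \eqref{far} bounds its total. The variation on the annulus is thus bounded in terms of the constants in (T2) alone. For $0<s\leq1$, the functional $s^{-n}F(s\Delta)$ satisfies (T2) with the same constants, and its measure is $X\mapsto s^{-n}\mu(X/s)$. Summing over dyadic annuli gives the tail bound. Finally, we intersect an unbounded $P$ with growing cubes, and use the tail bound and \eqref{far} to get $M(P)=\mu(P)$.
\end{proof}

\paragraph{Rotations.}
Let $\nu$ be the image of $\mu$ under inversion. Its variation on the ball of radius $\ell$ about the origin is finite, and it is $O(\ell^n)$ as $\ell\to0$.

\begin{result}[Isotropy Lemma]
The measures $\mu$ and $\nu$ are invariant under rotations.
\end{result}
\begin{proof}
Let $e$ be a unit vector, $A\subseteq e^\perp$ an $(n-1)$-simplex with the origin in its interior, and $|\cdot|_A$ its gauge function. For $\ell,\eta>0$, consider the spindle
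\[
  Y=\bigl\{se+y \mid y\in e^\perp,\ |y|_A\leq\eta\,(s(\ell-s)-\|y\|^2)\bigr\}.
\]
It is the intersection of $n$ balls whose spheres pass through $0$ and $\ell e$. Each of its faces is cut from one of these spheres by a simplicial wedge with edge $\R e$. This is the wedge of a simplex inscribed in the sphere, with $v_0=0$ and $v_1=\ell e$. Both $Y$ and $Y-\ell e$ invert to admissible polyhedra with only front facets, and \eqref{wedge} says that corresponding facets have equal values. Hence
\begin{equation}\label{spindle}
  \nu(Y)=\nu(Y-\ell e).
\end{equation}
These identities persist if we average the rotated copies of $\nu$ against a smooth density on the rotation group. It suffices to prove that all such averages are invariant. So we may assume that the star-shaped set with radial function $\ell(\theta)$ has measure $\int\Psi(\ell(\theta),\theta)\,d\theta$, where $\ell\mapsto\Psi(\ell,\cdot)$ is right-continuous and of locally bounded variation, with values in the $C^2$ functions on the unit sphere.

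For $\xi\in\ell A$, set $\omega=(1+\eta^2\|\xi\|^2)^{-1/2}$. The radial function of $Y$ in direction $\omega(e+\eta\xi)$ is $\ell'=\omega(\ell-|\xi|_A)$. The set $Y-\ell e$ is the mirror image of $Y$ in $e^\perp$, so \eqref{spindle} reads
\[
  \int_{\ell A}\bigl[\Psi(\ell',\omega(e+\eta\xi))-\Psi(\ell',\omega(-e+\eta\xi))\bigr]\,\omega^n\,d\xi=0 .
\]
Letting $\eta\to0$, dominated convergence gives
\[
  \int_0^\ell[\Psi(\ell-s,e)-\Psi(\ell-s,-e)]\,s^{n-2}\,ds=0
\]
for all $\ell$. Differentiating $n-1$ times shows that $\Psi$ is even in $\theta$. We may therefore replace the second direction by $\omega(e-\eta\xi)$. Dividing by $\eta$ before taking the limit, we now get
\[
  \int_0^\ell\langle\nabla_\theta\Psi(\ell-s,e),b\rangle\,s^{n-1}\,ds=0 ,
\]
in which $b$ is the barycenter of $A$. This holds for all $\ell$, and $b$ can point in any direction of $e^\perp$. Hence $\nabla_\theta\Psi=0$.
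\end{proof}

\paragraph{Back to the paraboloid.}
We have all ingredients for the first main result.

\begin{result}[Rigidity Theorem]
Let $n\geq3$, and let $F$ be a tame functional that passes the flip test. Then $F-L_\varphi$ is trivial for some locally integrable $\varphi\colon[0,\infty)\to\R$. The same holds for $n=2$ if $F$ also passes the insertion test.
\end{result}
\begin{proof}
Let $\Psi(\ell)$ be the $\nu$-measure of the closed ball of radius $\ell$, divided by the area of the unit sphere. The Abel Lemma in Appendix \ref{appA} provides a locally integrable $\varphi$ with
\begin{equation}\label{abel}
  \int_0^\ell\varphi(s(\ell-s))\,s^{n-1}\,ds=\Psi(\ell)
\end{equation}
for almost all $\ell$. For a polyhedron $P$ in a hyperplane that misses the origin, let $P^+=\{sp\mid p\in P,\ s\geq1\}$ be its shadow, and set $E'(P)=E(P)-\mu(P^+)$. In the notation of the Cone Lemma, $P_i^+$ inverts to $(Z_i\cap B)-v_i$. By the Isotropy Lemma and \eqref{abel}, $\mu(P_i^+)$ is the integral of $\varphi(W_\Delta)$ over $Z_i\cap B$. With \eqref{LV}, we see that $G=F-L_\varphi$ satisfies
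\begin{equation}\label{Gcone}
  G(\Delta)=\sum\nolimits_i(-1)^iE'(P_i).
\end{equation}
An admissible polyhedron is the sum of the shadows of its front facets minus the shadows of its back facets. This holds outside finitely many hyperplanes, which are null sets by isotropy. The Measure Lemma thus gives
\begin{equation}\label{closed}
  \sum_{\text{front facets}}E'-\sum_{\text{back facets}}E'=0 .
\end{equation}

Let $v_0,\dots,v_{n+1}$ be in general position, numbered such that $a_0>0>a_{n+1}$ in \eqref{dep}. The quadratic function $q_j=-a_jW_{\Delta_j}$ is one at $v_j$ and zero at the other points. On the circumsphere of $\Delta_j$, the $q_k$ with $k\neq j$ agree with the barycentric coordinates of $\Delta_j$, because $q_k-(a_k/a_j)q_j$ is affine. For $j\neq i$, the function
\[
  q_{ij}(p)=\|p\|^2\,q_j(v_i+\iota p)=a_j+\langle\nabla q_j(v_i),p\rangle
\]
is affine. For fixed $i$, these are positive multiples of the barycentric coordinates of the simplex spanned by the points $\iota(v_j-v_i)$. Consider
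\[
  V_i=\{q_{ij}\leq0\text{ for }j<i,\ \ q_{ij}\geq0\text{ for }j>i\}.
\]
The origin violates the inequality for $j=0$ or for $j=n+1$, so $V_i$ is empty or admissible. Its face in $q_{ij}=0$ is precisely the polyhedron that the Cone Lemma assigns to the vertex $v_i$ of $\Delta_j$.

We substitute \eqref{Gcone} into the gain of $G$. The face just described gets the coefficient $-\sgn(a_j)(-1)^i$ if $j>i$, and $\sgn(a_j)(-1)^i$ if $j<i$. It is a front facet of $V_i$ iff $a_j<0$ in the first case, and iff $a_j>0$ in the second. So the coefficient is $(-1)^i$ for all front facets of $V_i$ and $-(-1)^i$ for all back facets. By \eqref{closed}, the gain is zero.

Thus $G(\partial T)=0$ for all $n+2$ points $T$ in general position. If $\K$ triangulates a set in general position and $o$ is a generic point, then $G(\K)=G(o*\partial\K)$. Since $\partial\K$ is the boundary complex of the convex hull, $G$ is trivial.
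\end{proof}

We say $F$ has \emph{degree} $d$ if $F(s\Delta)=s^dF(\Delta)$ for all $s>0$. For such a functional, the comparison of two triangulations does not depend on the unit of length. By (T2), a non-zero tame functional cannot have degree less than $n$.

\begin{result}[Classification Theorem]
Let $n\geq3$, and let $F$ be tame of degree $n+2p$ with $p>0$. The following are equivalent.
\begin{enumerate}
\item[(i)] $F$ passes the flip test.
\item[(ii)] The Delaunay triangulation minimizes $F$ for every finite set in general position.
\item[(iii)] $F-aL_p$ is trivial for some $a\geq0$.
\end{enumerate}
A tame functional of degree $n$ passes the flip test only if it is trivial.
\end{result}
\begin{proof}
We have seen that (iii) implies (ii), and (ii) implies (i). Assume (i), allowing also $p=0$. As a limit of sums of $N$, the function $E$ satisfies $E(t/s)=s^{n+2p}E(t)$. Hence $\Psi(\ell)=\Psi(1)\ell^{n+2p}$, and we can solve \eqref{abel} with $\varphi(w)=aw^p$. If $p=0$, then $L_\varphi$ is a multiple of the volume. If $p>0$, then $L_p$ has positive gains, so the flip test forces $a\geq0$.
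\end{proof}

For $p=1$, this characterizes the Rajan functional: up to a factor and a trivial term, it is the only tame functional of degree $n+2$ that Delaunay triangulations minimize. Replacing $F$ by $-F$ gives the corresponding statements about maxima.

\section{Non-optimality and Non-rigidity}
\label{sec4}

We first use the classification to exclude functionals, and then show that its two main hypotheses are needed. Both rest on one observation. Take $n+1$ points in general position within a hyperplane, and move one of them off the hyperplane by $t$ to get a simplex $\Delta_t$. Its volume is of order $|t|$ and its circumradius of order $1/|t|$.

Suppose $G=F-aL_p$ is trivial. Then the oriented value of $G$ on $\Delta_t$ equals $G(o*\partial\Delta_t)$ for a generic point $o$, and the simplices in this cone do not degenerate as $t\to0$. If $F$ is continuous, it follows that $F(\Delta_t)$ is bounded. If $F$ is smooth and invariant under reflections, then the oriented value of $G$ is smooth and odd in $t$, so
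\begin{equation}\label{flat}
  F(\Delta_t)=O(|t|).
\end{equation}

\subsection{Circumradius and Voronoi Functionals}

The functional $\mathrm{Rad}_\alpha(\Delta)=R_\Delta^\alpha\vol\Delta$ is tame for $\alpha>0$, and it violates \eqref{flat}. For $n\geq3$, it is thus neither minimized nor maximized by Delaunay triangulations.

The Voronoi functional of a tetrahedron is a signed sum of integrals of squared distance over $24$ orthoschemes \cite{EGMN17}. Let the $i$-th face have area $A_i$, circumradius $r_i$, sum of squared edge lengths $s_i$, and signed distance $h_i$ from the circumcenter. On an orthoscheme with consecutive legs $x,y,z$, the mean squared distance from the first vertex is $(6x^2+3y^2+z^2)/10$. Combining this with the planar value $A_i(s_i-4r_i^2)/12$ from \cite{EGMN17}, we get
\[
  \mathrm{Vf}(\Delta)=\tfrac1{10}R_\Delta^2\vol\Delta+\sum\nolimits_iA_ih_i\bigl(\tfrac1{40}s_i-\tfrac1{12}r_i^2\bigr).
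\]
Condition (T2) holds because $4A_ir_i$ is the product of three edge lengths. Condition (T3) holds because a flat limit with bounded circumradius has its vertices on a circle, where the signed sums of the $A_i$ and of the $A_is_i$ vanish.

Now choose three of the four coplanar points nearly collinear. Then one term $A_ir_i^2$ dominates, while $R_\Delta\vol\Delta$ stays bounded and $|h_i|/R_\Delta\to1$. So $\mathrm{Vf}(\Delta_t)$ is unbounded. This confirms the numerical finding in \cite{EGMN17}, and it shows that adding a multiple of the Rajan functional does not restore optimality.

\subsection{The Plane and Untamed Functionals}

In the plane, $\mathrm{Rad}_1$ and $\mathrm{Rad}_2$ are minimized by the Delaunay triangulation \cite{EGMN17}. They are tame and violate \eqref{flat}, so the Classification Theorem fails for $n=2$. The proof of the Measure Lemma shows why. A triangle cannot have two upper and two lower edges, so the flip test never applies both to a small triangle and to its negative. From dimension three on it does, and this forces the leading terms of the inequalities to vanish.

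To see that we cannot omit (T2) and (T3), let $\psi$ be continuous and non-decreasing, and define
\[
  \mathrm{Ch}_\psi(\Delta)=\sum\nolimits_v\int\psi(\ell_v(\theta))\,d\theta .
\]
Here $v$ runs over the vertices, $\theta$ over the unit vectors that point from $v$ into $\Delta$, and $\ell_v(\theta)$ is the length of the chord of the circumsphere from $v$ in direction $\theta$. This length is the derivative of $W_\Delta$ at $v$ in direction $\theta$. Since $W_\D\leq W_\K$, and both vanish at the vertices, the Delaunay triangulation minimizes $\mathrm{Ch}_\psi$ in every dimension. For $\psi(\ell)=\ell^{n+2p}$, the functional satisfies (T1) and has degree $n+2p$. But it is unbounded as a vertex approaches the interior of the opposite facet, so no $\mathrm{Ch}_\psi-aL_p$ is trivial.

\section{Discussion}
\label{sec5}

Without homogeneity, the Rigidity Theorem gives the form of an optimal functional, but it does not say exactly which functions $\varphi$ occur. Monotonicity is sufficient for the optimality of $L_\varphi$ but not necessary. For example, let $\varphi'=-1$ on $[1,1+\eta]$ and $\varphi'=1$ elsewhere. Then $L_\varphi(\K)-L_\varphi(\D)$ is the integral of $\varphi'(h)$ over the region between the two lifted triangulations, with $h$ the height above the paraboloid. Over each simplex of $\K$, this region is convex and contains a lifted vertex. On a segment from this vertex, $h$ is a polynomial of degree at most two that starts at zero, so it lies in $[1,1+\eta]$ on a fraction $O(\sqrt\eta)$ of the segment. In polar coordinates, the integral is therefore non-negative for small $\eta$. Is there a simple description of all $\varphi$ that work?

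Our theorems do not cover scale invariant measures of shape, such as sums of angles, because these violate (T2). Any classification that includes them has to deal with functionals concentrated at the vertices, such as $\mathrm{Ch}_\psi$. These too owe their optimality to the inequality $W_\D\leq W_\K$. Is there a functional in $\R^3$, tame or not, that is minimized by all Delaunay triangulations but is not monotone in the height of the lifted triangulation?

\appendix
\section{Calculations}
\label{appA}

Here we solve the integral equation used in the proof of the Rigidity Theorem.

\begin{result}[Abel Lemma]
Let $\Psi\colon[0,\infty)\to\R$ have locally bounded variation, with $\Psi(0)=0$ and variation $O(\ell^n)$ on $[0,\ell]$ as $\ell\to0$. Then some locally integrable $\varphi$ satisfies \eqref{abel} for almost all $\ell$.
\end{result}
\begin{proof}
Set $y=\ell^2/4$ and $g(y)=\Psi(\ell)/\ell^n$. Let $\alpha$ be the image of the measure $t^{n-1}dt$ on $(0,1)$ under $u=4t(1-t)$. The equation becomes $\int\varphi(uy)\,d\alpha(u)=g(y)$. The moments of $\alpha$ are
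\[
  \hat\alpha(z)=\int u^z\,d\alpha(u)=4^z\,\frac{\Gamma(z+n)\Gamma(z+1)}{\Gamma(2z+n+1)} .
\]
The duplication formula for the gamma function gives
\[
  \frac1{(z+1)\hat\alpha(z)}
  =\frac{2^n}{\sqrt\pi}\,\frac{\Gamma(z+\frac{n+1}2)\,\Gamma(z+\frac{n+2}2)}{\Gamma(z+n)\,\Gamma(z+2)}
  =Q(z)\int_0^1u^{z+1/2}(1-u)^{-1/2}\,du .
\]
One of $\frac{n+1}2$ and $\frac{n+2}2$ is an integer not larger than $n$, and the other is a half-integer not smaller than $\frac32$. So $Q$ is a rational function of degree zero whose poles are simple and negative. By partial fractions, it is the moment function of a finite signed measure on $(0,1]$.

Multiplying moment functions corresponds to multiplicative convolution. Hence the left side is the moment function of an integrable $\kappa$ on $(0,1)$. The multiplicative convolution of $\kappa$ and $\alpha$ has moments $1/(z+1)$, so it is the constant one on $(0,1)$.

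Let the signed measure $\sigma$ be the derivative of $yg(y)$. Summing over dyadic intervals gives $|\sigma|(0,y]=O(y)$ for bounded $y$. We define
\[
  \varphi(y)=\frac1y\int_{(0,y)}\kappa(w/y)\,d\sigma(w).
\]
Then
\[
  \int_0^Y|\varphi(y)|\,dy\leq\int_0^1|\kappa(u)|\,\frac{|\sigma|(0,uY]}{u}\,du=O(Y).
\]
This shows that $\varphi$ is locally integrable, and it justifies exchanging the integrals for almost all $y$. We get $\int\varphi(uy)\,d\alpha(u)=\sigma(0,y)/y=g(y)$, as required.
\end{proof}

\end{document}
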